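\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\ab}{\approx^{ab}}

\title{Abelian returns in Sturmian words: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Puzynina and Zamboni proved that an aperiodic recurrent word is
Sturmian exactly when all its factors have two or three abelian
returns. We give a short proof of this theorem. The long case analysis
in the known proof of sufficiency is replaced by three applications of
one observation, which locates an abelian class by comparing two
suffixes of the word.
\end{abstract}

\section{Introduction}

Sturmian words are the infinite words with $n+1$ factors of each length
$n$. Among their many descriptions \cite{lothaire} is one in terms of
return words, the words read between consecutive occurrences of a factor
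\cite{durand}. Vuillon \cite{vuillon} showed that having exactly two
return words to every factor characterizes Sturmian words, and a simpler
proof was given in \cite{jv}.

Puzynina and Zamboni \cite{pz} found the abelian counterpart, in which
both factors and returns are taken up to permutation of their letters:
an aperiodic recurrent word is Sturmian if and only if every factor has
two or three abelian returns. Their proof, sketched in \cite{pz}, is
given in full in \cite{pz2}; see also the survey \cite{fp}. For the
necessity they use lexicographic arrays of balanced words. One can
instead describe abelian classes by intervals of the circle, as in
Rigo, Salimov and Vandomme \cite{rsv}; Mas\'akov\'a and Pelantov\'a
\cite{mp} obtained the bound of three returns in this way. The hard
direction is the sufficiency, for which the only proof we know is that
of \cite{pz,pz2}. It sorts the possible lengths of blocks of equal
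letters into four cases, treats each by a further case study, and then
reaches balance by way of $2$-balance.

Our contribution is a proof of the sufficiency without these cases.
From a long right special factor we construct an abelian class which
has all the returns of a given letter, and one more. So if no factor has
more than three abelian returns, then no letter has more than two. The
same holds for a suitable power of a letter, and the block lengths
follow at once. After that, a pair of factors $0u0$, $1u1$ directly
yields a class with four returns.

Several ideas are borrowed. The plan of finding the block lengths first
comes from \cite{pz}, as does the shape of the four returns in the last
step. Our Lemmas~\ref{letters} and~\ref{gaps} are Lemma~1 and
Corollary~2 of \cite{pz}, and Lemma~\ref{compare} extends the idea used
there for the former. Both are proved here. The main new ingredient is
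Lemma~\ref{key}. For the necessity we claim no novelty: we combine the
interval description of \cite{rsv,mp} with the classical argument for
the three gap theorem \cite{slater}, written out in full. The only
results we quote are the textbook facts in Section~2.

Section~2 fixes the notation. Section~3 contains the comparison lemma
and the reduction to two letters. The theorem is stated in Section~4,
and its two directions are proved in Sections~5 and~6.

\section{Preliminaries}

Let $w=w_0w_1\dots$ be an infinite word over a finite alphabet, and write
$w[i,j)=w_i\dots w_{j-1}$. For a finite word $u$, let $|u|$ be its length
and $|u|_a$ the number of letters $a$ in it. We write $u\ab v$ if
$|u|_a=|v|_a$ for every letter $a$; the classes of this relation are the
\emph{abelian classes}.

The word $w$ is \emph{recurrent} if every factor occurs infinitely often,
and \emph{aperiodic} if it is not ultimately periodic. (For a recurrent
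word, ultimately periodic and periodic mean the same, since every prefix
reappears in the periodic part.) A factor $u$ is \emph{right special} if
$ua$ and $ub$ are factors for two different letters $a,b$. In an
aperiodic recurrent word every factor $v$ is a prefix of a right special
factor. Indeed, the suffixes starting at two occurrences of $v$ are
different, and their longest common prefix is right special.

An abelian class $C$ of words of length $n\geq1$ \emph{occurs at
position} $t$ if $w[t,t+n)\in C$. If $w$ is recurrent, every occurrence
$t$ is followed by a next one $t'$, and we call $w[t,t')$ the
\emph{return to $C$ at $t$}. The \emph{abelian returns} of a nonempty
factor $v$ are the returns to the class of $v$, counted up to $\ab$.

\medskip

\noindent\textbf{Example.} In the Fibonacci word $0100101001001\dots$
the class $\{01,10\}$ occurs at positions $0,1,3,4,5,\dots$. The returns
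at $0$, $1$ and $4$ are $0$, $10$ and $1$.

\medskip

A word over $\{0,1\}$ is \emph{balanced} if
$\bigl||u|_1-|v|_1\bigr|\leq1$ for all factors $u,v$ of the same length.
If it is not balanced, then it has factors $0u0$ and $1u1$ for some
word $u$ \cite[Proposition~2.1.3]{lothaire}. We also use the theorem of
Morse and Hedlund, in which condition (3) says that $w$ is a mechanical
word of irrational slope.

\begin{theorem}[{\cite{mh}; \cite[Theorems 2.1.5 and 2.1.13]{lothaire}}]
\label{MH}
For $w\in\{0,1\}^\omega$ the following conditions are equivalent:
\begin{enumerate}
\item[\rm(1)] $w$ is Sturmian;
\item[\rm(2)] $w$ is balanced and aperiodic;
\item[\rm(3)] there are an irrational $\alpha\in(0,1)$ and a half-open
interval $J$ of length $1$ such that $|w[0,t)|_1-\alpha t\in J$ for all
$t\geq0$.
\end{enumerate}
\end{theorem}

\section{Abelian returns and periodicity}

The following lemma supplies abelian classes whose occurrences can be
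read off from two given factors.

\begin{lemma}\label{compare}
Let $v,v'$ be factors of a recurrent word $w$, and let $x$ be a finite,
possibly empty, word. There exist suffixes $y=v\cdots$ and $z=v'\cdots$
of $w$ and an abelian class $C$ such that, for every $t\geq0$,
$$
C\text{ occurs at position $t$ of }y
\quad\Longleftrightarrow\quad
y[0,t)\,x\ab z[0,t+|x|).
$$
In particular, if $y[0,t)\ab z[0,t)$, then $C$ occurs at position $t$ of
$y$ if and only if $z[t,t+|x|)\ab x$.
\end{lemma}

\begin{proof}
Start $y$ at an occurrence of $v$ and $z$ at a later occurrence of $v'$.
Then $y=dz$ with $d$ nonempty. Let $C$ be the class of $dx$. Cutting one
prefix of $y$ in two ways gives
$$
y[0,t)\;y[t,t+|dx|)=d\;z[0,t+|x|).
$$
Hence $y[t,t+|dx|)\ab dx$ if and only if
$y[0,t)\,dx\ab d\,z[0,t+|x|)$. Now cancel $d$.
\end{proof}

Whenever we use this lemma, positions of $C$ are counted in $y$. If $C$
occurs, it is the class of a factor of $w$, and returns to $C$ in $y$
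are returns to $C$ in $w$.

\begin{lemma}\label{letters}
An aperiodic recurrent word containing $k$ different letters has a factor
with at least $k+1$ abelian returns.
\end{lemma}

\begin{proof}
Choose factors $ua$ and $ub$, where $a\neq b$ are letters and $u$
contains all $k$ letters. Apply Lemma~\ref{compare} to them, with $x$
empty. The class $C$ occurs at $0,1,\dots,|u|$, but not at $|u|+1$. So
every letter is a return to $C$, and the return at $|u|$ has length at
least $2$.
\end{proof}

\section{Characterization of Sturmian words}

We prove the main theorem of \cite{pz}, over an arbitrary finite
alphabet.

\begin{theorem}[Puzynina and Zamboni]\label{main}
Let $w$ be an aperiodic recurrent infinite word. Then $w$ is Sturmian if
and only if every nonempty factor of $w$ has two or three abelian
returns.
\end{theorem}

The two implications are Propositions~\ref{necessity}
and~\ref{sufficiency}. It is shown in \cite{pz2} that, in addition, no
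periodic binary word satisfies the condition on returns. That supplement
is not part of Theorem~\ref{main}, and we do not reprove it.

\section{The structure of abelian returns of Sturmian words}

\begin{proposition}\label{necessity}
Every nonempty factor of a Sturmian word has two or three abelian
returns.
\end{proposition}

\begin{proof}
Take $\alpha$ and $J$ from Theorem~\ref{MH}. Represent the abelian class
of a word $u$ by the vector $(|u|,|u|_1)$. For $p=(n,k)\in\mathbb Z^2$,
call $\lambda(p)=n$ the \emph{length} of $p$, and put $h(p)=k-\alpha n$.
The vector $p_t$ of $w[0,t)$ is the only vector of length $t$ whose image
under $h$ lies in $J$. So the class of a factor with vector $v$ occurs at
$t$ if and only if $h(p_t+v)\in J$, that is, if and only if $h(p_t)$
lies in
$$
I=J\cap(J-h(v)).
$$
This is a half-open interval of some length $\ell$, with $0<\ell\leq1$.
Call $p$ \emph{marked} if $\lambda(p)\geq0$ and $h(p)\in I$. The marked
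vectors are precisely the $p_t$ for which the class occurs at $t$. Thus
the abelian returns are the differences $r$ of marked vectors $p$ and
$p+r$ that are consecutive in order of length.

Each such $r$ satisfies $0<|h(r)|<\ell$, as $\alpha$ is irrational. If
there were only one, then $p+jr$ would be marked for every $j\geq0$,
which is impossible since $I$ is bounded. So there are at least two.

Among vectors of positive length, let $a$ be a shortest one with
$0<h(a)<\ell$, and $b$ a shortest one with $-\ell<h(b)<0$. They exist
because the positive multiples of $\alpha$ are dense modulo $1$. Let $p$
and $p+r$ be consecutive marked vectors, with $r\neq a,b$. We show that
$r=a+b$, which finishes the proof. By symmetry, assume $h(r)>0$.

Since $\lambda(a)\leq\lambda(r)$ and $a\neq r$, the vector $p+a$ is not
marked, so $h(p+a)$ lies to the right of $I$. As $h(p+r)\in I$, we get
$-\ell<h(r-a)<0$. In particular $h(r-a)$ is not an integer, so $r-a$ has
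positive length, and the choice of $b$ gives
$\lambda(a+b)\leq\lambda(r)$. Therefore $p+b$ is not marked either, and
$h(p+b)$ lies to the left of $I$. It follows that
$$
\inf I<h(p+a)+h(b)=h(p+b)+h(a)<\sup I.
$$
So $p+a+b$ is marked, and $\lambda(a+b)\leq\lambda(r)$ forces $r=a+b$.
\end{proof}

\section{Proof of Theorem \ref{main}: the sufficiency}

Only the upper bound on the number of returns is needed.

\begin{proposition}\label{sufficiency}
An aperiodic recurrent word in which every nonempty factor has at most
three abelian returns is Sturmian.
\end{proposition}

Throughout this section, $w$ is such a word. By Lemma~\ref{letters} it
has exactly two letters, say $0$ and $1$. An integer $g\geq0$ is a
\emph{gap} if $10^g1$ is a factor of $w$. By recurrence, every factor
$0^i$ occurs between two $1$'s, so $i$ is at most some gap.

\begin{lemma}\label{key}
Let $m\geq0$. Suppose that all gaps are at least $m$ and that
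$x=0^{m+1}$ is a factor. Then all returns to $x$ have the form
$r_j=0(0^m1)^j$ with $j\geq0$, and at most two of these words are
returns to $x$.
\end{lemma}

\begin{proof}
The word $x$ is alone in its abelian class. Every $1$ is followed by
$0^m$, so from the start of an occurrence of $x$ to the end of the next
we read $0^{m+1}(10^m)^j0=r_jx$ for some $j\geq0$. This proves the first
assertion. Put
$$
f(v)=|v|_0-m|v|_1.
$$
Then $f(r_j)=1$, and $f\geq1$ on every nonempty prefix of $r_j$.

Suppose that three of the $r_j$ are returns to $x$; they have different
lengths. Choose a right special factor $u$ containing the three
corresponding words $r_jx$. Since $u1$ is a factor, $u$ ends with $0^m$.
Apply Lemma~\ref{compare} to $u0$, $u1$ and $x$, so that $y=u0\cdots$
and $z=u1\cdots$. For $t\leq|u|-m$, the class $C$ occurs at $t$ if and
only if $x$ occurs at position $t$ of $u1$, and such an occurrence lies
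inside $u$. Hence our three returns to $x$ are also returns to $C$.

Let $s$ be the last position of $x$ in $u$, and let $r$ be the return to
$C$ at $s$. By the previous paragraph,
$$
s<|u|-m<s+|r|.
$$
But $u0$ ends with $x$, so $x$ occurs in $y$ at position $|u|-m$ as well
as at $s$. Thus the suffix of $y$ starting at $s$ is a concatenation of
returns to $x$, and its prefix $r$ is longer than the first of them.
This gives $f(r)\geq2$. So $r$ is not abelian equivalent to any $r_j$,
and $C$ has four abelian returns, a contradiction.
\end{proof}

\begin{lemma}\label{gaps}
Up to exchanging the letters, the gaps of $w$ are $m$ and $m+1$ for some
$m\geq1$.
\end{lemma}

\begin{proof}
The returns to the letter $1$ are the words $10^g$, where $g$ is a gap.
By Lemma~\ref{key}, with $m=0$ and the letters exchanged, there are at
most two of them. Since $w$ is aperiodic, there are exactly two gaps
$m<l$.

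Suppose $l\geq m+2$. Then $r_0=0$ is a return to $0^{m+1}$. If two
successive blocks $0^l$ are separated by $j$ letters $1$, then $r_j$ is
another return to $0^{m+1}$. By Lemma~\ref{key} this $j\geq1$ is always
the same. So $w$ ends with $(0^l1(0^m1)^{j-1})^\omega$, contrary to
aperiodicity. Hence $l=m+1$.

If $m=0$, then $00$ is not a factor. After exchanging the letters, $11$
is not a factor, and the same argument gives $m\geq1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sufficiency}]
By Lemma~\ref{gaps} we may assume that the gaps are $m$ and $m+1$, with
$m\geq1$. In particular, $11$ and $0^{m+2}$ are not factors. By
Theorem~\ref{MH} it suffices to show that $w$ is balanced. Suppose not,
and take factors $0u0$ and $1u1$.

The word $u$ contains a $1$: otherwise $1u1$ would give $|u|\geq m$,
and $0u0$ would contain $0^{m+2}$. So $u$ begins with some $0^g1$. Here
$g\geq m$ because $1u$ is a factor, and $g\leq m$ because $0u$ is a
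factor. Thus $u$ begins with $0^m1$, and likewise ends with $10^m$. In
particular, $u$ begins and ends with $0$ and contains $010$. Also, $0u0$
can be extended on either side only by $1$, and $1u1$ only by $0$. By
recurrence, $10u01$ and $01u10$ are therefore factors.

Apply Lemma~\ref{compare} to these two factors, with $x=0$, and put
$n=|u|$. The class $C$ occurs at $t$ if and only if
$y[0,t)\,0\ab z[0,t+1)$. This holds for $t=0$ and $t=1$. For
$2\leq t\leq n+2$ we have $y[0,t)\ab z[0,t)$, so it holds exactly when
$z_t=0$. It fails for $t=n+3$, since $10u00\not\ab01u10$. In summary:
$$
\begin{array}{c|c|c|c|c|c}
t & 0 & 1 & 2,\dots,n+1 & n+2 & n+3\\ \hline
y & 1 & 0 & u & 0 & 1\\
z & 0 & 1 & u & 1 & 0\\ \hline
C\text{ occurs} & \text{yes} & \text{yes} &
\text{exactly at the $0$'s of $u$} & \text{no} & \text{no}
\end{array}
$$
The return to $C$ at position $0$ is $1$, and the return at position $1$
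is $0$. The return at the start of a factor $010$ of $u$ is $01$. The
return at $n+1$ has length at least $3$. These are four different
abelian returns, a contradiction.
\end{proof}

\end{document}
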